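# Zero-Error Communication over Adversarial MACs: The Boundary Case and Any Number of Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study deterministic multiple access channels (MACs) with $t$ transmitters and an omniscient jammer subject to a convex state constraint. We determine exactly which sets of transmitters can simultaneously have positive zero-error rates. The previous characterizations, by Wang, Budkuley, Bogdanov and Jaggi for $t=1$ and by Zhang for $t=2$, assume that the "good" distributions are strictly separated from the boundary of the confusability set. Zhang conjectured that the rate is zero in the remaining boundary case. We prove this conjecture for every $t$. The main ingredient is a new combinatorial theorem: every code of positive rate contains two distinct codewords whose joint type is exactly symmetric.

## I. Introduction

In an omniscient adversarial MAC, several transmitters encode their messages separately. A jammer sees all the codewords and chooses a state sequence whose type obeys a constraint. The receiver must recover every message without error. Computing the capacity region would include solving the sphere packing problem in Hamming space, so we ask for its *shape*: which transmitters can have positive rates at the same time?

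For one transmitter [WBBJ19] and for two [Zha23], the answer compares two sets of distributions. *Good* distributions are the joint types produced by random coding with time-sharing. *Confusable* distributions are the joint types for which the jammer can make two inputs yield the same output. A good distribution that is not confusable gives positive rates.

The converses show that a large code contains a pair whose joint type is *close* to a good distribution. They therefore need a neighbourhood of the good distributions to be confusable. In [Zha23] this separation is assumed in the proof of the main theorem. Item 10 of its concluding section records the gap and conjectures that the rate is zero in the boundary case. Item 3 proposes an extension to more transmitters. We settle both questions.

## II. Related work

### A. Generalized Plotkin bounds

The model, the good distributions and the achievability argument come from [WBBJ19, Zha23]. The converses there, and the list-decoding converse of [ZBJ20], use Ramsey's theorem followed by double counting. The boundary case is classical for special channels such as the bitflip channel, where it follows by shortening the code. We also shorten, but Section VIII shows that this cannot suffice in general. We know of no earlier resolution of the general boundary case, even for $t=1$.

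### B. Forbidden intersections

Frankl and Rödl [FR87] find prescribed intersection patterns in codes of nearly maximal rate. Theorem 10 below asks only for a symmetric pattern, but applies at every positive rate.

### C. Approximate duality

Approximate duality says that a biased bilinear form over a group of bounded torsion is constant on a large rectangle. It was developed in [BR15, BLR14, BDL14], and polynomial bounds were recently obtained in [DG26]. Lemma 12 is a variant of these results, proved by their method of nested spectra. Our problem also involves irrational frequencies, for which there is no torsion. These are handled by Lemmas 13 and 14.

## III. Overview of our results

1. Theorem 9 gives a necessary and sufficient single-letter condition for a given set of transmitters to have positive rates. It holds for every $t$, every input constraint and every convex state constraint, with no separation assumption.
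2. Theorem 10 shows that every code of positive rate contains a pair with exactly symmetric joint type. Its converse role cannot be avoided, since it is itself a special case of Theorem 9.

## IV. Organization of this paper

Sections V–IX contain tools, definitions and an example. Section X states the results and Section XI outlines the proofs. Sections XII and XIII deduce Theorem 9 from Theorem 10, which is proved in Section XIV.

## V. Notation

Logarithms are natural, $[n]=\{1,\dots,n\}$, and $\mathrm e(u)=e^{2\pi iu}$. The Euclidean norm is $|\cdot|$. Distances between distributions are in $\ell^1$. The type of a word $x$ is $\tau_x$, and the joint type of $x,y$ is $\tau_{x,y}$. The uniform distribution on $A$ is $U_A$. An inequality $\mu\le K\nu$ between distributions is pointwise.

A word in $[q]^n$ is identified with its indicator vector in $\{0,1\}^{qn}$. Thus $|x|^2=n$, and $\langle x,y\rangle$ counts the coordinates where $x$ and $y$ agree.

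## VI. Preliminaries

We use two results from additive combinatorics.

**Theorem 1** (Balog–Szemerédi–Gowers; see [TV06, §2.5]). *There is an absolute constant $C$ with the following property. Let $K\ge1$, and let $A$ be a finite subset of an abelian group in which $a_1-a_2=a_3-a_4$ has at least $|A|^3/K$ solutions. Then some $A'\subseteq A$ satisfies $|A'|\ge(2K)^{-C}|A|$ and $|A'+A'|\le(2K)^C|A'|$.*

**Theorem 2** ([GGMT24, Theorem 1.1]). *Let $G$ be an abelian group with $mG=0$, and let $A\subseteq G$ be finite and nonempty with $|A+A|\le K|A|$. Then $A$ is covered by $(2K)^{O(m^3)}$ cosets of a subgroup of size at most $|A|$.*

**Corollary 3.** *If $mG=0$ and $A\subseteq G$ satisfies the hypothesis of Theorem 1, then some coset of a subgroup of size at most $|A|$ contains at least $(2K)^{-C_m}|A|$ elements of $A$. Here $C_m$ depends only on $m$.*

The next lemma replaces Ramsey's theorem.

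**Lemma 4** (Centering). *Let $\pi$ be finitely supported in a Euclidean ball of radius $\rho$, and let $M>0$. There is a set $B$ with $\pi(B)\ge e^{-\rho^2/M}$ such that $\mu=\pi(\cdot\mid B)$ has the following property. The mean of every distribution $\nu\le K\mu$ is within squared distance $4+4M\ln(K(1+\rho^2))$ of the mean of $\mu$.*

*Proof.* Among nonempty sets $B\subseteq\operatorname{supp}\pi$ and balls containing them, of centre $z$ and radius $r$, minimize $r^2-M\ln\pi(B)$. The minimum is at most $\rho^2$. This gives $r\le\rho$ and the bound on $\pi(B)$.

Let $\nu\le K\mu$ have mean $z'$. Then $\mathbb E_\nu|X-z'|^2\le v:=r^2-|z'-z|^2$. By Markov's inequality, the set $B'=\{x\in B:|x-z'|^2\le v+1\}$ has $\nu(B')\ge1/(1+\rho^2)$. Hence $\pi(B')\ge\pi(B)/(K(1+\rho^2))$, and minimality gives
$$|z'-z|^2\le1+M\ln(K(1+\rho^2)).$$
Apply this to both $\nu$ and $\mu$, and use the triangle inequality. ∎

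## VII. Basic definitions

**Definition 5** (Channel and codes). An *omniscient adversarial MAC* consists of:

- finite alphabets $\mathcal X_1,\dots,\mathcal X_t,\mathcal S,\mathcal Y$, with $\mathcal X=\prod_i\mathcal X_i$;
- a map $W:\mathcal X\times\mathcal S\to\mathcal Y$, applied coordinatewise;
- sets $\Gamma_i$ of distributions on $\mathcal X_i$, and a convex set $\Lambda$ of distributions on $\mathcal S$, each containing at least one type.

Inputs $x,x'\in\mathcal X^n$ are *confusable* if $W(x,s)=W(x',s')$ for some $s,s'$ with $\tau_s,\tau_{s'}\in\Lambda$. A *zero-error code* is a tuple of nonempty sets $\mathcal C_i\subseteq\mathcal X_i^n$, whose words have types in $\Gamma_i$, such that no two distinct elements of $\prod_i\mathcal C_i$ are confusable. Its rates are $\frac1n\ln|\mathcal C_i|$.

We consider only *admissible* $n$, meaning that $\Lambda$ contains the type of a word of length $n$. For other $n$ the jammer has no legal move. The *capacity region* is the set of limits of rate tuples of zero-error codes along sequences of admissible $n\to\infty$.

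Write $\bar\Lambda$ for the closure of the set of types in $\Lambda$, and define $\bar\Gamma_i$ likewise. If $\Lambda$ has nonempty interior or is a rational polytope, $\bar\Lambda$ is its ordinary closure. In general the distinction matters: under the constraint $\sigma(1)=\sqrt2\,\sigma(2)$, states $1$ and $2$ can never be used. We delete from $\mathcal S$ all states used by no type in $\Lambda$.

**Lemma 6** (Padding). *There is $\rho_0>0$ such that the following holds for every $\gamma>0$ and all large admissible $n$. If $m\le(1-\gamma)n$ and the type of $s\in\mathcal S^m$ is within $\rho_0\gamma/2$ of $\bar\Lambda$, then $s$ extends to a word of length $n$ with type in $\Lambda$.*

*Proof.* The types in $\Lambda$ are dense in their convex hull, which lies in $\Lambda$. So $\bar\Lambda$ is convex, its relative interior lies in $\Lambda$, and its affine hull $\mathcal A$ is rational. For admissible $n$, the points of $\mathcal A\cap\frac1n\mathbb Z^{\mathcal S}$ are therefore $C/n$-dense in $\mathcal A$, with $C$ independent of $n$.

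Fix $\sigma_0$ in the relative interior. It has full support. Choose $\rho_0\le\min\sigma_0$ so that $\bar\Lambda$ contains the $\rho_0$-ball about $\sigma_0$ in $\mathcal A$.

Let $\sigma\in\bar\Lambda$ be nearest to $\tau_s$. Then $\bar\Lambda$ contains the $\rho_0\gamma$-ball in $\mathcal A$ about $\frac mn\sigma+\frac{n-m}n\sigma_0$. So $\Lambda$ contains a length-$n$ type $\sigma'$ within $C/n$ of this point. The integer vector $n\sigma'-m\tau_s$ has sum $n-m$, and its entries are at least $\rho_0\gamma n/2-C\ge0$. Append states with these multiplicities. ∎

## VIII. Warmup example: a channel that is always on the boundary

Take $t=1$, $\mathcal X=[q]$ and $\mathcal S=[q]^2$. Let $\Lambda$ consist of the symmetric distributions, and put
$$W(x,(a,b))=\begin{cases}\text{the set }\{a,b\},&x=a,\\ \text{the triple }(x,a,b),&x\ne a.\end{cases}$$

Suppose $W(x,s)=W(x',s')$. Where $x_k=x'_k$ we must have $s_k=s'_k$. Elsewhere we must have $s_k=(x_k,x'_k)$ and $s'_k=(x'_k,x_k)$. Hence
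$$\tau_s-\tau_{s'}=\tau_{x,x'}-\tau_{x',x}.$$
If $\tau_s,\tau_{s'}\in\Lambda$, the left side is symmetric and the right side is antisymmetric, so both vanish. Conversely, if $\tau_{x,x'}$ is symmetric, these same state pairs can be used at every coordinate.

Thus two words are confusable exactly when their joint type is symmetric. Every good distribution is symmetric. But for $q\ge3$ and marginals of full support, arbitrarily close couplings with the same marginals are not. No approximate statement about joint types can show that this channel has zero capacity.

## IX. The confusability set and the good distributions

**Definition 7.** A distribution $Q$ on $\mathcal X^2$ belongs to the *confusability set* $\mathcal K$ if it has a *witness*. This is a joint law of $(a,a',s,s')$ such that $(a,a')\sim Q$, $W(a,s)=W(a',s')$ almost surely, and the laws of $s$ and $s'$ lie in $\bar\Lambda$.

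The set $\mathcal K$ is compact. It contains the joint type of every confusable pair.

**Definition 8.** For $P=(P_1,\dots,P_t)$, the set $\mathcal G(P)$ of *good distributions* consists of the finite mixtures
$$G=\sum_u\lambda_u\bigotimes_{i=1}^tP_{i,u}^{\otimes2}\qquad\text{with}\qquad\sum_u\lambda_uP_{i,u}=P_i\ \text{ for all }i,$$
viewed as laws of $(a,a')\in\mathcal X^2$. For $S\subseteq[t]$, let $G_S$ be the law obtained from $G$ by replacing $a'_i$ with $a_i$ for every $i\notin S$.

The set of all such mixtures is the convex hull of a compact set, so it is compact. Each $G_S$ is symmetric. It describes two inputs whose messages differ exactly on $S$.

## X. A characterization of the shape of the capacity region

**Theorem 9.** *Fix an omniscient adversarial MAC, a nonempty set $T\subseteq[t]$, and distributions $P_i\in\bar\Gamma_i$. The following are equivalent.*

*(a) There is a sequence of zero-error codes in which the rates of all $i\in T$ are bounded away from zero and, for every $i$, the types of the words of $\mathcal C_i$ converge uniformly to $P_i$.*

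*(b) Some $G\in\mathcal G(P)$ satisfies $G_S\notin\mathcal K$ for every nonempty $S\subseteq T$.*

*In particular, the capacity region contains a point with $R_i>0$ for all $i\in T$ if and only if (b) holds for some $P\in\prod_i\bar\Gamma_i$.*

The last sentence follows by passing to constant composition subcodes and a convergent subsequence.

For $t=2$, the conditions $G_{\{1\}},G_{\{2\}},G_{\{1,2\}}\in\mathcal K$ are the two marginal confusabilities and the joint confusability of [Zha23]. The five-case classification there consequently holds in the boundary cases too.

**Theorem 10** (Symmetric pairs). *For every $q\ge2$ and $\delta>0$ and all large $n$, every $A\subseteq[q]^n$ with $|A|\ge e^{\delta n}$ contains distinct words $x,y$ with $\tau_{x,y}=\tau_{y,x}$.*

## XI. Overview of proof techniques

Achievability is random coding with time-sharing.

For the converse, we shorten the codes and find two inputs whose joint type is both close to a confusable $G_S$ and exactly symmetric. Symmetry lets the jammer use two state sequences of the same type. A common padding on the shortened coordinates then makes both legal.

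Theorem 10 is proved by Fourier inversion for the antisymmetric part of the joint type. We pass to a subcode on which each frequency is either essentially a period or has exponentially small bias. A positive semidefinite weight, in the spirit of Delsarte's method, makes the frequencies near periods contribute nonnegatively. The others are negligible.

## XII. Achievability

Assume (b). Choose $\varepsilon>0$ so that each $G_S$ with $\emptyset\ne S\subseteq T$ is at distance more than $(4t+1)\varepsilon$ from $\mathcal K$. Choose admissible $n\to\infty$ for which there are length-$n$ types $P_i^{(n)}\in\Gamma_i$ converging to $P_i$.

Split the coordinates into blocks of proportions $\lambda_u+o(1)$. Draw $\lceil e^{cn}\rceil$ words for each $i\in T$ and one word for each $i\notin T$. All letters are independent, with law $P_{i,u}$ in block $u$.

Consider two message tuples that differ exactly on $S$. By Hoeffding's inequality, their joint type is within $\varepsilon$ of $G_S$ except with probability $e^{-c'n}$, where $c'>0$ does not depend on $c$. If $2tc<c'$, a union bound gives a realization in which this holds for all pairs.

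Changing at most $\varepsilon n$ letters of each word gives it type $P_i^{(n)}$. This moves each joint type by at most $4t\varepsilon$, so all of them remain outside $\mathcal K$. This proves (a). ∎

## XIII. Converse

Assume that (a) holds and (b) fails. Let $|\mathcal C_i|\ge e^{\delta n}$ for $i\in T$, and keep a single word for each $i\notin T$. We will find a confusable pair.

### A. Subcode extraction

Fix $\gamma\in(0,1)$ with $\gamma\ln|\mathcal X|\le\delta/4$.

Letters outside $\operatorname{supp}P_i$ occupy $o(n)$ positions of each word of $\mathcal C_i$. Losing a factor $e^{o(n)}$, we may assume these positions are the same throughout $\mathcal C_i$. Let $Z_0$ be their union over $i$.

Form $Z_1$ by including each coordinate independently with probability $\gamma$. Fix a word. By Chebyshev's inequality, with probability $1-o(1)$ each of its letter counts on $Z_1$ is within $n^{2/3}$ of $\gamma$ times the total count. So some $Z_1$ has this property for at least half of each code. Keep those words.

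Put $Z=Z_0\cup Z_1$ and $m=n-|Z|=(1-\gamma+o(1))n$. In each code, keep the words having the most popular restriction to $Z$, and delete the coordinates in $Z$. Then apply Lemma 4 with $\rho=\sqrt m$ and $M=4/\delta$. We obtain codes $A_i\subseteq(\operatorname{supp}P_i)^m$ whose types converge uniformly to $P_i$, with $|A_i|\ge e^{\delta n/3}$ for $i\in T$.

Let $X\sim U_{A_i}$, $|g|\le\sqrt m$ and $\varepsilon>0$. Conditioning on $\langle g,X-\mathbb EX\rangle\ge\varepsilon m$ moves the mean by at least $\varepsilon\sqrt m$. Lemma 4, applied to $\pm g$, therefore gives $c(\varepsilon)>0$ such that for large $n$,
$$\Pr\big[|\langle g,X-\mathbb EX\rangle|\ge\varepsilon m\big]\le e^{-c(\varepsilon)n}.\tag{1}$$

Let $P_{i,k}$ be the law of the $k$th letter of $X$. Along a subsequence,
$$\frac1m\sum_{k=1}^m\bigotimes_iP_{i,k}^{\otimes2}\longrightarrow G\in\mathcal G(P).$$

### B. Choosing the transmitters to confuse

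Let $\Pi=\bigotimes_iP_i^{\otimes2}$. The distributions $G^\alpha=(1-\alpha)G+\alpha\Pi$ lie in $\mathcal G(P)$. Since (b) fails, one nonempty $S\subseteq T$ satisfies $G^\alpha_S\in\mathcal K$ for a sequence of positive $\alpha\to0$. This has two consequences:

- $G_S\in\mathcal K$, because $\mathcal K$ is closed.
- Every $(a,a')\in\operatorname{supp}\Pi_S$ admits states $s,s'$ with $W(a,s)=W(a',s')$.

### C. Finding a symmetric pair

Put $\varepsilon=\rho_0\gamma/8$. Draw one word from $A_i$ for each $i\notin S$. Complete these words to $\lfloor e^{cn}\rfloor$ inputs in $\mathcal X^m$, each time drawing independently from $A_i$ for all $i\in S$.

Take two of these inputs. Each entry of their joint type that is not identically zero is an average, over coordinates, of products of entries of at most $2t$ independent indicator vectors. Replace these vectors by their means one at a time, applying (1) conditionally on the others. This shows that the joint type is within $\varepsilon$ of $G_S$, except with exponentially small probability.

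For small $c>0$, a union bound gives a realization in which the inputs are distinct and every pair has joint type within $\varepsilon$ of $G_S$. By Theorem 10 over the alphabet $\mathcal X$, two of them, $x\ne x'$, have exactly symmetric joint type. This type is supported in $\operatorname{supp}\Pi_S$.

### D. The jamming strategy

Take a witness for $G_S$, and average it with its image under $(a,a',s,s')\mapsto(a',a,s',s)$. On the event $a=a'$, replace $s'$ by $s$. The result is a witness invariant under this swap. Both of its state marginals equal some $\sigma\in\bar\Lambda$.

Let $U(\cdot\mid a,a')$ be its conditional law of $(s,s')$. By Subsection B, we can extend $U$ to all of $\operatorname{supp}\Pi_S$ so that:

- it charges only state pairs producing equal outputs;
- $U(\cdot\mid a',a)$ is the mirror image of $U(\cdot\mid a,a')$;
- it charges only pairs with $s=s'$ when $a=a'$.

On the coordinates where $(x,x')$ shows $(a,a')$, assign state pairs in the proportions $U(\cdot\mid a,a')$, up to rounding. For $a\ne a'$, there are exactly as many coordinates showing $(a',a)$. Give them the mirrored state pairs.

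We obtain $s,s'\in\mathcal S^m$ with $W(x,s)=W(x',s')$ and $\tau_s=\tau_{s'}$. This common type is within $\varepsilon+o(1)$ of $\sigma$. By Lemma 6 with $\gamma/2$, a single padding on $Z$ makes both state sequences legal. The original inputs agree on $Z$, so they are confusable. This contradiction proves the converse. ∎

## XIV. Proof of the symmetric pair theorem

### A. Frequencies and bias

Put $N=qn$ and $d=\binom q2$. For $a<b$, define
$$\omega_{ab}(x,y)=\sum_{k=1}^n(x_{k,a}y_{k,b}-x_{k,b}y_{k,a}).$$
This gives an alternating bilinear map $\omega:\mathbb Z^N\times\mathbb Z^N\to\mathbb Z^d$. Two words have symmetric joint type exactly when $\omega(x,y)=0$.

For $\theta\in\mathbb R^d$, write $\theta\cdot\omega(x,y)=x^\top\Omega_\theta y$. The matrix $\Omega_\theta$ is real and antisymmetric, with operator norm at most $|\theta|$.

For independent, finitely supported $X\sim\mu$ and $Y\sim\nu$ in $\mathbb Z^N$, define the *bias* as the operator norm
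$$\beta_\theta(\mu,\nu)=\sup\Big\{\big|\mathbb E\,f(X)g(Y)\,\mathrm e(\theta\cdot\omega(X,Y))\big|:\ \mathbb E|f(X)|^2,\ \mathbb E|g(Y)|^2\le1\Big\}.$$
It is symmetric in $\mu,\nu$ and at most $1$. As an argument of $\beta_\theta$, a random variable stands for its law and a set for its uniform distribution.

**Lemma 11.**

*(i) If $\mu'\le K\mu$, then $\beta_\theta(\mu',\nu)\le\sqrt K\,\beta_\theta(\mu,\nu)$.*

*(ii) If $Z$ is independent of $X$, then $\beta_\theta(X+Z,\nu)\le\beta_\theta(X,\nu)$.*

*(iii) $\beta_\theta(\mu,\nu)^4\le\mathbb E_{Y,Y'}\big|\mathbb E_X\,\mathrm e(\theta\cdot\omega(X,Y-Y'))\big|^2$, where $Y'$ is an independent copy of $Y$.*

*(iv) Multiplying a kernel entrywise by $\mathrm e(\theta\cdot\omega(x,y))$, where the words $x$ and $y$ depend on its first and second argument respectively, increases its operator norm by a factor at most $e^{2\pi|\theta|n}$.*

*Proof.* We have $\beta_\theta^2=\sup_g\mathbb E_X|\mathbb E_Y\,g(Y)\mathrm e(\theta\cdot\omega(X,Y))|^2$. This gives (i). It also gives (ii), after conditioning on $Z$ and absorbing $\mathrm e(\theta\cdot\omega(Z,Y))$ into $g$.

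The right side of (iii) is the sum of the fourth powers of the singular values.

For (iv), expanding the exponential in tensor powers gives $\mathrm e(x^\top\Omega_\theta y)=\sum_ju_j(x)v_j(y)$, with $\sum_j|u_j|^2$ and $\sum_j|v_j|^2$ both at most $e^{2\pi|\theta|n}$. Apply the operator norm bound to each term and use Cauchy–Schwarz. ∎

For a code $A_n\subseteq[q]^n$, let $\mathcal L_n\le\mathbb Z^d$ be the group generated by $\omega(A_n,A_n)$. Its group of *periods* is $\mathcal P_n=\{\theta\in\mathbb R^d:\theta\cdot\mathcal L_n\subseteq\mathbb Z\}$.

A *family* $\mathbf A=(A_n)$ is a sequence of nonempty codes, indexed by infinitely many $n$, with two properties. First, the *rate* $\lim\frac1n\ln|A_n|$ exists. Second, the indicator functions of $\mathcal L_n$ converge pointwise, to that of a group $\mathcal L=\mathcal L(\mathbf A)$. Every sequence of codes has a subsequence that is a family, and we pass to such subsequences without comment.

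A *subfamily* is obtained by passing to a subsequence and to subsets. Its *loss* is the decrease in rate. Put
$$\mathcal P=\mathcal P(\mathbf A)=\{\theta:\theta\cdot\mathcal L\subseteq\mathbb Z\},\qquad\phi_{\mathbf A}(\theta)=\liminf_n\Big(-\frac1n\ln\beta_\theta(A_n,A_n)\Big)\ge0.$$
We use three facts.

- **(F1)** Every point of $\mathcal P$ is a limit of points of $\mathcal P_n$. Indeed, the Haar measure of $\mathcal P_n/\mathbb Z^d$ has Fourier transform $1_{\mathcal L_n}$, so it converges weakly to the Haar measure of $\mathcal P/\mathbb Z^d$.
- **(F2)** The function $\phi_{\mathbf A}$ is $2\pi$-Lipschitz, by Lemma 11(iv). By (F1), it is then $\mathcal P$-periodic.
- **(F3)** A subfamily $\mathbf B$ of loss $\varepsilon$ has $\mathcal L(\mathbf B)\subseteq\mathcal L(\mathbf A)$. By Lemma 11(i), it has $\phi_{\mathbf B}\ge\phi_{\mathbf A}-\varepsilon$.

### B. Rational frequencies

**Lemma 12.** *Let $\theta\in\mathbb Q^d$ and $\varepsilon>0$. Every family has a subfamily $\mathbf B$ of loss at most $\varepsilon$ such that $\phi_{\mathbf B}(\theta)>0$ or $\theta\in\mathcal P(\mathbf B)$.*

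*Proof.* Choose $m\ge2$ with $m\theta\in\mathbb Z^d$, and put $M=q\ln m/\varepsilon$. For a code $B$, let $H(B)\le\mathbb Z_m^N$ be generated by the differences of its words.

Choose a nonempty $B\subseteq A_n$ minimizing $\ln|H(B)|-M\ln|B|$, and write $H=H(B)$. Then $|B|\ge e^{-\varepsilon n}|A_n|$. Moreover, a coset of a subgroup of index $I$ in $H$ contains at most a fraction $I^{-1/M}$ of $B$.

Let $X\sim U_B$ and fix $x_0\in B$. For $\chi\in\widehat H$, put $f(\chi)=\mathbb E\chi(X-x_0)$, and let $\operatorname{Sp}(\gamma)=\{\chi:|f(\chi)|\ge\gamma\}$.

*Claim: if $\gamma=e^{-o(n)}$, then $|\operatorname{Sp}(\gamma)|=e^{o(n)}$.*

Suppose instead that $|\operatorname{Sp}(\gamma)|\ge e^{an}$ infinitely often, with $a>0$. Put $\gamma_0=\gamma$, $\gamma_{i+1}=\gamma_i^2/2$ and $S_i=\operatorname{Sp}(\gamma_i)$. Fix an integer $\ell$. Some $i<\ell$ satisfies $|S_{i+1}|\le m^{N/\ell}|S_i|$.

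Cauchy–Schwarz gives $\sum_{\chi,\chi'\in S_i}|f(\chi\bar\chi')|\ge\gamma_i^2|S_i|^2$. So at least $\gamma_{i+1}|S_i|^2$ pairs have $\chi\bar\chi'\in S_{i+1}$. By Cauchy–Schwarz again, $S_i$ satisfies the hypothesis of Theorem 1 with $K=m^{N/\ell}\gamma_{i+1}^{-2}$.

Corollary 3 gives a subgroup $V\le\widehat H$ with $|V|\ge(2K)^{-C_m}e^{an}$, and a coset $\chi_0V$ in which $S_i$ has density at least $(2K)^{-C_m}$. With $X'$ an independent copy of $X$,
$$\gamma_i^2(2K)^{-C_m}\le\frac1{|V|}\sum_{\chi\in\chi_0V}|f(\chi)|^2\le\Pr[X-X'\in V^\perp]\le|V|^{-1/M}.$$
Letting $n\to\infty$ gives $a\le(M+1)C_mq\ln m/\ell$. This is false for large $\ell$, which proves the claim.

If the codes $B$ have $\phi(\theta)>0$, we are done. Otherwise, $\beta:=\beta_\theta(B,B)=e^{-o(n)}$ along a subsequence.

Each $v\in\mathbb Z^N$ defines a character $\chi_v=\mathrm e(\theta\cdot\omega(\cdot,v))$ of $H$. By Lemma 11(iii), there is $y'\in B$ such that $\chi_{y-y'}\in\operatorname{Sp}(\beta^2/\sqrt2)$ for at least a fraction $\beta^4/2$ of the words $y\in B$. By the claim, $\chi_y$ is constant on some $B'\subseteq B$ of density $e^{-o(n)}$.

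Fix $x_1\in B'$. Then $\theta\cdot\omega(x-x_1,y-x_1)\in\mathbb Z$ for all $x,y\in B'$. Pass to a $1/m$ fraction of $B'$ on which $\theta\cdot\omega(x,x_1)$ is constant modulo $1$. Since
$$\omega(x,y)=\omega(x-x_1,y-x_1)+\omega(x,x_1)-\omega(y,x_1),$$
$\theta$ is a period of this last code. ∎

### C. Dilation

The next lemma shows that large bias persists, at small cost, when codewords are replaced by integer combinations with large coefficients.

**Lemma 13.** *Let $\varepsilon>0$, and let $J\ge J_0(q,\varepsilon)$ be an integer. Suppose $\beta_\theta(A_n,\nu_n)=e^{-o(n)}$, where $A_n\subseteq[q]^n$ and $\nu_n$ is finitely supported on $\mathbb Z^N$. For large $n$, there are a distribution $\mu_n\le e^{\varepsilon n}U_{A_n}$ and a finite set $E_n\subseteq\mathbb Z^N$ with the following properties.*

*(a) $\beta_\theta(E_n,\nu_n)=e^{-o(n)}$.*

*(b) Let $V=\sum_jc_jX_j$, where the $X_j\sim\mu_n$ are independent and the integers $c_j$ satisfy $\sum_j|c_j|\le J$. Then $\beta_\theta(E_n,\nu')\le J^{\varepsilon n}\beta_\theta(V,\nu')$ for every finitely supported $\nu'$.*

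*Proof.* We drop the index $n$ and put
$$\beta=\beta_\theta(A,\nu),\qquad M=(\ln J)^2\ge1,\qquad k=3J^2+1,\qquad\rho=J\sqrt{3N}.$$

*Step 1: a well-spread distribution.* Choose $g$ with $\mathbb E|g(Y)|^2=1$ such that $h(x)=\mathbb E_{Y\sim\nu}\,g(Y)\mathrm e(\theta\cdot\omega(x,Y))$ has mean square $\beta^2$ on $A$. Since $|h|\le1$, the set $A'=\{x\in A:|h(x)|^2\ge\beta^2/2\}$ has density at least $\beta^2/2$. Every distribution $\pi$ on $A'$ satisfies $\beta_\theta(\pi,\nu)\ge\beta/\sqrt2$.

For such $\pi$, define
$$\Phi(\pi)=\ln\det(\operatorname{Cov}\pi+J^{-4}I),\qquad K(\pi)=\max(\pi/U_{A'}).$$
By the AM–GM inequality, $-4N\ln J\le\Phi\le N\ln2$. Let $\pi_1$ minimize $\Phi+M\ln K$, and put $\Sigma=\operatorname{Cov}\pi_1+J^{-4}I$. Then $\ln K(\pi_1)\le N\ln(2J^4)/M$, and
$$\pi\le K'\pi_1\quad\Longrightarrow\quad\Phi(\pi)\ge\ln\det\Sigma-M\ln K'.\tag{2}$$

In the norm $|\Sigma^{-1/2}\cdot|$, at least half of the mass of $\pi_1$ lies within $\sqrt{2N}$ of its mean, by Markov's inequality. Condition on this event and apply Lemma 4 in this norm, with parameter $M$. We obtain $\mu\le2e^{2N/M}\pi_1$. For large $J$ and then large $n$, this gives $\mu\le e^{\varepsilon n}U_A$.

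Let $z$ be the mean of $\mu$. Write $\tilde x=\Sigma^{-1/2}(x-z)$ and $\|v\|=|\Sigma^{-1/4}v|$. For $x\in\operatorname{supp}\mu$ we have $|x-z|\le\sqrt N$, and hence
$$|\tilde x|\le3\sqrt N,\qquad\|x-z\|^2=\langle x-z,\tilde x\rangle\le3N.\tag{3}$$
If $\mu'\le e^{o(n)}\mu$ has mean $z'$, then Lemma 4 gives $|\Sigma^{-1/2}(z'-z)|=o(\sqrt N)$. Since $|z'-z|\le\sqrt N$, it follows that
$$\|z'-z\|=o(\sqrt N).\tag{4}$$

*Step 2: permitted steps.* Let $\Delta=Y-Y'$, with $Y,Y'\sim\nu$ independent. Put $f(\Delta)=\mathbb E_{X\sim\mu}\mathrm e(\theta\cdot\omega(X,\Delta))$. For $0\le i\le k$ and $w\in\mathbb Z^N$, define
$$F_i(w)=\mathbb E_\Delta\Big[\mathrm e(\theta\cdot\omega(w,\Delta))\,f(\Delta)^{k-i}\,\overline{f(\Delta)}^{\,k}\Big].$$
This is the average of $|\mathbb E_Y\mathrm e(\theta\cdot\omega(v,Y))|^2$ over
$$v=w+X_{i+1}+\dots+X_k-X'_1-\dots-X'_k,$$
with independent summands of law $\mu$. So $0\le F_i\le1$ and $F_i(w)=\mathbb E_XF_{i+1}(w+X)$. By Jensen's inequality and Lemma 11(iii),
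$$\gamma:=F_0(0)\ge(\beta/\sqrt2)^{4k}=e^{-o(n)}.$$

Let $D_i=\{w:F_i(w)\ge2^{-i}\gamma\}$. Every finite nonempty $E\subseteq D_i$ satisfies (a), because Lemma 11(ii) and $|f|\le1$ give
$$\beta_\theta(E,\nu)\ge\beta_\theta(E,\Delta)\ge2^{-k}\gamma.$$
For $i<k$ and $w\in D_i$, the set $B_{i,w}=\{x\in\operatorname{supp}\mu:w+x\in D_{i+1}\}$ has $\mu(B_{i,w})\ge2^{-k}\gamma$.

*Step 3: few directions are blocked.* For such $(i,w)$, let
$$Q=\big\{r\in\mathbb R^N:\ \|r\|\le\rho,\ \ \langle r,\tilde x\rangle\le2N\text{ for all }x\in B_{i,w}\big\}.$$
We show that every translate of $\mathbb Z^N$ has at most $(25e^9M)^N$ points in $Q$. It suffices to bound the volume of $Q^+=Q+[0,1)^N$ by this number. We use the logarithmic Laplace transform, as in Klartag [Kla06].

By (3) and $\Sigma\succeq J^{-4}I$, every $r\in Q^+$ satisfies $\|r\|\le3J\sqrt N$, and $\langle r,\tilde x\rangle\le5N$ on $B_{i,w}$.

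Let $\mu'=\mu(\cdot\mid B_{i,w})$, with mean $z'$. For $\xi\in Q^+/M$, let $\mu_\xi$ be the distribution proportional to $e^{\langle\xi,\tilde x\rangle}\mu'(x)$. By Jensen's inequality and (4), its normalizing constant is at least $e^{-\|\xi\|\|z'-z\|}=e^{-o(n)}$. Hence $\mu_\xi\le e^{9N/M}\pi_1$ for large $n$, uniformly in $i,w,\xi$.

Consider the strictly convex function
$$\Psi(\xi)=\ln\mathbb E_{\mu'}e^{\langle\xi,\tilde X\rangle}+\tfrac12J^{-4}\xi^\top\Sigma^{-1}\xi.$$
Its Hessian is $\Sigma^{-1/2}(\operatorname{Cov}\mu_\xi+J^{-4}I)\Sigma^{-1/2}$. By (2), this has determinant at least $e^{-9N}$ on $Q^+/M$. On the same set,
$$|\nabla\Psi(\xi)|\le|\mathbb E_{\mu_\xi}\tilde X|+J^{-4}|\Sigma^{-1}\xi|\le3\sqrt N+J^{-1}\|\xi\|\le6\sqrt N.$$
The map $\nabla\Psi$ is injective, and the ball of radius $6\sqrt N$ has volume at most $(6\sqrt{2\pi e})^N\le25^N$. The change of variables formula gives the claimed bound.

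*Step 4: a greedy walk.* Let $\mathcal B(u)=\{y\in\mathbb Z^N:\|y\|\le u\}$. Fix $y\in\mathcal B(\rho)$. Start at $(i,w)=(0,0)$ and track the residual $r=y-w+iz$.

As long as some $x\in B_{i,w}$ has $\langle r,\tilde x\rangle>2N$, move to $(i+1,w+x)$. By (3), such a move changes $\|r\|^2$ by
$$-2\langle r,\tilde x\rangle+\|x-z\|^2\le-N.$$
So the walk stops at some $i<k$, with $w\in D_i$, $r\in Q$ and $\|w-iz\|\le2\rho$.

By Step 3, each endpoint $(i,w)$ arises from at most $(25e^9M)^N$ points $y$. Therefore, for some $i$, the set $E\subseteq D_i$ of endpoints at time $i$ satisfies
$$|E|\ge\frac{|\mathcal B(\rho)|}{k(25e^9M)^N}.$$
The $\|\cdot\|$-diameter of $E$ is at most $4\rho$.

*Step 5: averaging.* By (3), the support of $V$ has diameter at most $2\rho$. Fix $w_0\in E$ and $v_0\in\operatorname{supp}V$. Let $Z$ be uniform on $w_0-v_0+\mathcal B(6\rho)$ and independent of $V$. Then $\Pr[Z+V=w]=1/|\mathcal B(6\rho)|$ for every $w\in E$.

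A ball of radius $6\rho$ is covered by $25^N$ balls of radius $\rho/2$. Each of these contains at most $|\mathcal B(\rho)|$ lattice points. Hence
$$U_E\le k(625e^9M)^N\cdot\operatorname{law}(Z+V).$$
Since $M=(\ln J)^2$, parts (i) and (ii) of Lemma 11 give (b) for large $J$. ∎

### D. Frequencies with a small multiple

**Lemma 14.** *For all $c,s_0>0$ there is $\zeta_0>0$ with the following property. Let $\mathbf A$ be a family, and suppose that*
$$\lambda\theta-\zeta\in\mathcal P(\mathbf A),\qquad0<|\zeta|\le\zeta_0,\qquad\lambda\in\mathbb Z,\quad1\le\lambda\le|\zeta|^{-d-1}.$$
*If $\phi_{\mathbf A}(s\zeta/|\zeta|)\ge c$ for some $s\in(0,s_0]$, then $\phi_{\mathbf A}(\theta)>0$.*

*Proof.* Put $r=c/(8\pi)$. Choose an integer $L\ge2$ with $2\pi(s_0+r)/(L-1)\le c/8$, and put $\varepsilon=c/(8(d+4)\ln L)\le c/8$. Let $\ell$ be the largest integer with $L^\ell|\zeta|\le r$, and define
$$h=\lceil s/(L^\ell|\zeta|)\rceil,\qquad\theta^*=hL^\ell\zeta,\qquad J=\lceil|\zeta|^{-d-3}\rceil.$$
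Then $\theta^*$ is within $r$ of $s\zeta/|\zeta|$. So $|\theta^*|\le s_0+r$ and $\phi_{\mathbf A}(\theta^*)\ge3c/4$. For small enough $\zeta_0$ we also have
$$J\ge J_0(q,\varepsilon),\qquad\ln J\le(d+4)\ell\ln L,\qquad2\lambda L^\ell\le J,\qquad hL^\ell\le J.$$

Suppose that $\beta_\theta(A_n,A_n)=e^{-o(n)}$ along a subsequence. Apply Lemma 13 with $\nu=U_{A_n}$ to obtain $(\mu,E)$. Apply it again with $\nu=U_E$ to obtain $(\mu',E')$. For independent $X_j\sim\mu$ and $Y_k\sim\mu'$, put
$$V=\lambda\sum_{j=1}^\ell L^jX_j,\qquad V'=h\sum_{k=1}^\ell L^{\ell-k}Y_k.$$
Using Lemma 13(b) on each side gives
$$\beta_\theta(V,V')\ge J^{-2\varepsilon n}\beta_\theta(E,E')\ge e^{-c\ell n/4-o(n)}.\tag{5}$$

We now bound the same quantity from above. By (F1), there are $\zeta_n\to\zeta$ with $\lambda\theta-\zeta_n\in\mathcal P_n$. Put $\theta_n^*=hL^\ell\zeta_n\to\theta^*$. Then
$$\mathrm e(\theta\cdot\omega(V,V'))=\prod_{j,k}\mathrm e\big(L^{j-k}\theta_n^*\cdot\omega(X_j,Y_k)\big).$$
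Regard this as a kernel in the variables $(X_j)$ and $(Y_k)$. Its operator norm is at least $\beta_\theta(V,V')$.

The product of the factors with $j\ge k$ is a composition of operators. For $j=\ell,\ell-1,\dots,1$, first integrate out $Y_j$ against the diagonal factor $(j,j)$. Then multiply by the factors $(j,k)$ with $k<j$, which have modulus one. The norm of this composition is therefore at most $\beta_{\theta_n^*}(\mu,\mu')^\ell$. By parts (i) and (iv) of Lemma 11, this is at most $e^{(\varepsilon-3c/4)\ell n+o(n)}$.

By Lemma 11(iv), the factors with $j<k$ increase the norm by a factor at most
$$\exp\big(2\pi n\ell|\theta_n^*|/(L-1)\big)\le e^{c\ell n/8+o(n)}.$$
Thus $\beta_\theta(V,V')\le e^{-c\ell n/2+o(n)}$, contradicting (5). ∎

### E. Subcode extraction

**Lemma 15.** *Every family of positive rate has a subfamily $\mathbf A$ of positive rate with the following property. For some $\kappa>0$, every subfamily $\mathbf B$ of $\mathbf A$ with loss at most $\kappa$ satisfies $\phi_{\mathbf B}(\theta)>0$ for all $\theta\notin\mathcal P(\mathbf A)$.*

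*Proof.* Among the subfamilies of positive rate, take one for which $\mathcal L$ has least rank. Fix $\delta>0$ below its rate.

By passing to a further subfamily of rate greater than $\delta$, we may assume that all its subfamilies of rate greater than $\delta$ have the same group $\mathcal L$. Otherwise there is an infinite chain of subfamilies of rate greater than $\delta$ whose groups strictly decrease. The intersection of these groups has smaller rank. A diagonal subfamily then has rate at least $\delta$ and a group of smaller rank, which is impossible.

From now on, $\mathcal L$ and $\mathcal P$ are fixed. For rational $\theta\notin\mathcal P$ and small loss, the second alternative of Lemma 12 is excluded. Applying that lemma repeatedly, with sufficiently small losses, and using (F3), we obtain:

> (∗) Given finitely many rational points outside $\mathcal P$, we can pass to a subfamily of arbitrarily small loss, still of rate greater than $\delta$, with $\phi>0$ at all of them.

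Let $F$ be the real span of $\mathcal L$. If $F=0$, then $\mathcal P=\mathbb R^d$ and we are done. Otherwise $\mathcal P=F^\perp\oplus\mathcal L^*$, where the dual lattice $\mathcal L^*\subset F$ consists of rational vectors.

By (∗) and periodicity, we may assume that $\phi\ge4c$ on $\frac12\mathcal L^*\setminus\mathcal L^*$, for some $c>0$. For a unit vector $u\in F$, the closure of $\{su:s>0\}$ in $F/\mathcal L^*$ is a nontrivial subtorus. It therefore contains a point of order two. So $\phi(su)>3c$ for some $s>0$. By continuity of $\phi$ and compactness of the sphere, we can take $s\le s_0$, with $s_0$ independent of $u$.

Take $\zeta_0$ from Lemma 14 for $c$ and $s_0$. The torus $F/\mathcal L^*$ is covered by $O(\zeta_0^{-d})$ sets of diameter $\zeta_0$. After decreasing $\zeta_0$, the pigeonhole principle gives for each $\theta\in F$ an integer $1\le\lambda\le\zeta_0^{-d-1}$ and a vector $\zeta\in F$ with
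$$\lambda\theta-\zeta\in\mathcal L^*,\qquad|\zeta|\le\zeta_0.$$

Apply (∗), with loss at most $c$, to the finitely many nonzero classes in $\bigcup_{\lambda\le\zeta_0^{-d-1}}\lambda^{-1}\mathcal L^*/\mathcal L^*$. Call the resulting family $\mathbf A$. Choose $0<\kappa\le c$ smaller than the values of $\phi_{\mathbf A}$ on these classes.

Let $\mathbf B$ be a subfamily of loss at most $\kappa$, and let $\theta\notin\mathcal P$. By periodicity, we may assume $\theta\in F$. If $\zeta=0$, then $\phi_{\mathbf B}(\theta)>0$ by the choice of $\kappa$. If $\zeta\ne0$, then $\phi_{\mathbf B}(s\zeta/|\zeta|)\ge c$ for some $s\le s_0$, and Lemma 14 applies. ∎

### F. Double counting

Suppose that Theorem 10 fails. Then there is a family of positive rate in which $\omega(x,y)\ne0$ for all distinct words $x,y$. Pass to $\mathbf A$ and $\kappa$ as in Lemma 15. Fix $s>0$ smaller than both $\kappa$ and the rate of $\mathbf A$.

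Call $\theta$ *major* if it is within $s/(2\pi)$ of $\mathcal P_n$, and *minor* otherwise. There is $\eta>0$ such that, for all large $n$,
$$\beta_\theta(B,B)\le e^{-\eta n}\quad\text{for all minor }\theta\text{ and all }B\subseteq A_n\text{ with }|B|\ge e^{-\kappa n}|A_n|.\tag{6}$$
Otherwise we could choose violating pairs $(B,\theta_n)$ with bias $e^{-o(n)}$ and with $\theta_n\in[0,1]^d$ converging to some $\theta$. By (F1), $\theta\notin\mathcal P$. By Lemma 11(iv), these codes $B$ have $\phi(\theta)=0$. This contradicts Lemma 15.

Let $X,Y\sim U_{A_n}$ be independent. Put
$$w=e^{s\langle X,Y\rangle}\ge1,\qquad I(\theta)=\mathbb E\big[w\,\mathrm e(\theta\cdot\omega(X,Y))\big].$$
The function $I$ is real, by exchanging $X$ and $Y$. Since $\omega(X,Y)=0$ only when $X=Y$, Fourier inversion gives
$$\int_{\mathbb R^d/\mathbb Z^d}I(\theta)\,d\theta=\frac{e^{sn}}{|A_n|}.\tag{7}$$

*Major frequencies.* By periodicity, assume $|\theta|\le s/(2\pi)$. Then the Hermitian matrix $s\,\mathrm{Id}+2\pi i\Omega_\theta$ is positive semidefinite. By the Schur product theorem, so is the kernel $\exp\big(x^\top(s\,\mathrm{Id}+2\pi i\Omega_\theta)y\big)$. Hence $I(\theta)\ge0$.

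For $|\theta|\le1/(6n)$ we have $|\theta\cdot\omega(X,Y)|\le1/6$, so $I(\theta)\ge\frac12\mathbb Ew$. The major frequencies therefore contribute at least $c_dn^{-d}\,\mathbb Ew$ to (7), where $c_d>0$.

*Minor frequencies.* Expand
$$w=\sum_{Z\subseteq[n]}(e^s-1)^{|Z|}\,1[X_Z=Y_Z].$$
Let $A_{Z,a}$ consist of the words whose restriction to $Z$ is $a$, and let $p_{Z,a}=|A_{Z,a}|/|A_n|$. Then
$$I(\theta)=\sum_Z(e^s-1)^{|Z|}\sum_ap_{Z,a}^2\ \mathbb E_{x,y\in A_{Z,a}}\,\mathrm e(\theta\cdot\omega(x,y)).$$
By (6), the terms with $p_{Z,a}\ge e^{-\kappa n}$ total at most $e^{-\eta n}\mathbb Ew$ in absolute value. The remaining terms total at most $e^{-\kappa n}\sum_Z(e^s-1)^{|Z|}=e^{(s-\kappa)n}$.

Substituting both estimates into (7) gives
$$\frac{e^{sn}}{|A_n|}+e^{(s-\kappa)n}\ \ge\ \big(c_dn^{-d}-e^{-\eta n}\big)\,\mathbb Ew.$$
The left side is exponentially small, while the right side is at least $c_dn^{-d}/2$ for large $n$. This contradiction proves Theorem 10, and with it Theorem 9. ∎

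## XV. Concluding remarks and open problems

1. When condition (b) fails, we show that some transmitter in $T$ has only $e^{o(n)}$ codewords. Our proof gives no explicit bound on the $o(n)$ term. What is the largest size of a code with no symmetric pair?
2. Theorem 9 also covers stochastic channels under the zero-error criterion. It suffices to enlarge the state by a choice of one possible output for each input, and to constrain only the original state. We do not treat vanishing nonzero error.
3. For list decoding, the boundary case suggests a stronger form of Theorem 10. For each fixed $L\ge3$, does every long code of positive rate contain $L$ distinct words whose joint type is invariant under all permutations of those words?
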